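\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\ML}{\mathsf{ML}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
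\newcommand{\cV}{\mathcal{V}}
\newcommand{\interp}[1]{\llbracket #1\rrbracket}

\title{Strong Two-Level Type Theory is Conservative\\ over Classical Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two-level type theory is known to be conservative over homotopy type theory (HoTT) when its strict and fibrant fragments have separate natural numbers. For \emph{strong} theories such as Voevodsky's HTS, where the natural numbers are shared, conservativity has remained open and was not expected to hold.

We prove that it holds over \emph{classical} HoTT, meaning HoTT with pushouts, the axiom of choice and Whitehead's principle. The reason is that every closed type of Martin-L\"of type theory is, provably in classical HoTT, equivalent to the geometric realisation of its own interpretation in simplicial sets.

It follows that classical HoTT is complete for the simplicial model, and that it can define semi-simplicial types with the dimension as an internal variable. We do not settle these questions for HoTT without the two classical axioms.
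\end{abstract}

\section{Introduction}

A \emph{two-level type theory} places a strict type theory alongside HoTT. Strict equality gives access to constructions, such as Reedy fibrant diagrams, that involve unboundedly many coherence conditions. The main theorem of Capriotti's thesis \cite[\S3.2.3]{cap} says that this comes at no cost: a type of HoTT that is inhabited in the two-level theory is already inhabited in HoTT.

That theorem requires the strict and fibrant natural numbers to be kept apart. As a result, semi-simplicial types up to dimension $n$ are available only for a \emph{strict} number $n$, and the construction gives no fibrant type of all semi-simplicial types.

The remedy, which goes back to Voevodsky's HTS \cite{hts}, is to let the two fragments share their natural numbers, sums and empty type. Such theories are called \emph{strong}, and the presheaf model behind the conservativity theorem is not a model of them. Capriotti suggests that they properly extend HoTT \cite[\S4.1]{cap}. Annenkov, Capriotti, Kraus and Sattler record the conservativity of HTS as unknown, and do not expect it \cite[\S1]{acks}.

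We show that strong two-level type theory is conservative once HoTT includes the axiom of choice and Whitehead's principle, both of which hold in the simplicial model.

\subsection{Overview}

The sets of classical HoTT support ordinary mathematics, including the construction of the simplicial model. That model interprets the strong theory (Section~\ref{sec:theories}). A two-level proof of a type $A$ therefore gives, inside HoTT, a vertex of a Kan complex $\interp A$. We have to turn this vertex into an element of $A$.

For this we need a geometric realisation of simplicial sets as types. Its usual definition is a colimit with infinitely many levels of coherence, which is the very thing HoTT is not known to express. We avoid it with an idea of Kan and Thurston \cite{kt}. Replacing each simplex by an acyclic groupoid exhibits the realisation as \emph{a single pushout of $1$-types}, and diagrams of $1$-types need only finitely much coherence. In Section~\ref{sec:realisation} we construct this functor and show that it preserves the type formers, universes included.

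Realisation is functorial only up to homotopy, whereas induction over syntax needs a strict model. Section~\ref{sec:comparison} builds one by gluing, and concludes that $A\simeq|\interp A|$. The applications are in Section~\ref{sec:conservativity}.

Our metatheory is ZFC with infinitely many inaccessible cardinals.

\subsection{Contributions}

The main results are the following:
\begin{itemize}
\item Theorem~\ref{thm:comparison}, identifying types with the realisations of their simplicial interpretations;
\item Theorem~\ref{thm:conservativity}, showing that strong two-level type theory is conservative over classical HoTT, even with equality reflection, repleteness and fibrant strict universes;
\item Corollary~\ref{cor:complete}, showing that classical HoTT proves exactly what set theory proves about the simplicial model;
\item Corollary~\ref{cor:sst}, constructing semi-simplicial types in classical HoTT itself.
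\end{itemize}
Unlike the earlier conservativity theorems, ours needs the classical axioms, and it uses an infinite hierarchy of universes. Section~\ref{sec:further} describes what remains open.

\subsection{Related Work}

The conservativity theorem of \cite{cap} is extended in \cite[Props.~2.18, 2.19]{acks} to theories with an injective coercion that strictly preserves $1$, $\Sigma$ and $\Pi$. Kov\'acs \cite{kovacs} strengthens its conclusion to a bijection on terms. These results do not allow shared natural numbers, nor the weaker assumption of cofibrant strict natural numbers studied in \cite{uskuplu}.

Existing constructions of semi-simplicial types assume a form of strict equality \cite{hts,herbelin,cap} or add new type formers \cite{dtt}. The problem is open for HoTT without further axioms \cite{altenkirch}.

Our groupoid model of a simplicial set follows the simplex-by-simplex constructions of \cite{kt,bdh,maunder}. Acyclic types are developed in HoTT in \cite{bjr}, and we rely on W\"arn's theorem on pushouts of $1$-types \cite{warn}. Our treatment of fibrations is the descent argument familiar from \cite{rezk}.

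Section~\ref{sec:comparison} combines gluing \cite{shulman15,khs} with Shulman's strict universes \cite{shulman19}. Strictification by means of these universes also underlies the recent internal language theorems of Maruyama \cite{maruyama} and Petrowitsch \cite{petrowitsch}. The latter covers $\Sigma$, $\Pi$, identity types and universes. We also need sums and natural numbers with their computation rules, so we give a direct proof of the comparison we use.

\section{Theories and models}\label{sec:theories}

We follow \cite{cap,acks} in describing a theory by its models, which are categories with families (CwFs), and in taking its syntax to be the initial model.

\subsection{Type theories}

\begin{defn}
A model of $\ML_m$ is a category of contexts with a sequence of CwF structures $\Ty_0\to\dots\to\Ty_m$. Each level has $1$, $\Sigma$ and $\Pi$ with $\eta$-laws, as well as intensional identity types, $0$, $+$ and $\nat$ with their usual computation rules. The maps between levels preserve all of these. For $j<m$ there is a closed type $\U_j$ of level $j+1$, whose terms are in natural bijection with the types of level $j$.

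We write $\ML$ for the union of the $\ML_m$, and call its contexts and types \emph{pure}.
\end{defn}

\begin{defn}
\emph{Classical HoTT} is $\ML$ with constants, having no computation rules, for the following axioms at all levels:
\begin{itemize}
\item function extensionality and univalence;
\item \emph{pushouts}: every span in $\U_j$ has a cocone in $\U_j$ that is universal among cocones in $\U_k$, for each $k\ge j$;
\item \emph{choice} (AC): if $I$ is a set and $A$ is any family of types over $I$, then $((i:I)\to\|A_i\|)\to\|(i:I)\to A_i\|$;
\item \emph{Whitehead's principle} (WP): a type is contractible if all its truncations are.
\end{itemize}
\end{defn}

Truncations and sequential colimits are definable from pushouts \cite{rijke}. Our AC is called $\mathsf{AC}_{\infty,-1}$ in \cite{book}. Applying WP to fibres shows that a map is an equivalence if it is bijective on $\pi_0$ and on all homotopy groups.

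\begin{defn}\label{def:strong}
\emph{Strong two-level type theory} has a \emph{fibrant} hierarchy of types, which is classical HoTT, and a \emph{strict} hierarchy over the same contexts, which is $\ML$ with equality reflection. A coercion from fibrant to strict types preserves context extension and satisfies the following:
\begin{itemize}
\item it is injective, and its image is closed under strict isomorphism;
\item it preserves $1$, $\Sigma$, $\Pi$, $0$, $+$ and $\nat$ on the nose;
\item its image contains the strict universes, and the limits of $\nat$-indexed towers of fibrant types whose transition maps have fibrant strict fibres.
\end{itemize}
\end{defn}

In particular, the fibrant natural numbers eliminate into all strict types. Conservativity of this theory implies conservativity of any theory obtained by dropping or weakening some of these requirements.

\subsection{Sets in classical HoTT}

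AC implies excluded middle, and hence propositional resizing. Let $V_j$ be the cumulative hierarchy built from $\U_j$ \cite[\S10.5]{book}. It can be defined without further higher inductive types, as the set of rooted, accessible, extensional, well-founded relations on sets in $\U_j$.

Each $V_j$ is a model of ZFC and a Grothendieck universe in $V_{j+1}$. A set is equivalent to a type in $\U_j$ exactly when it is merely in bijection with a member of $V_j$. Thus classical group theory and simplicial homotopy theory are available internally, with existence read as mere existence.

\begin{lem}\label{lem:choice}
In classical HoTT:
\begin{enumerate}
\item $\pi_0$ and all homotopy groups commute with set-indexed products;
\item dependent choice holds for every type $S$ and every type-valued relation $R$ on it.
\end{enumerate}
\end{lem}
\begin{proof}
The map $\|\Pi_iA_i\|_0\to\Pi_i\|A_i\|_0$ is surjective by choosing points, and injective by choosing paths. Loop spaces commute with products, so (1) follows.

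For (2), AC merely gives a section $c$ of $S\to\|S\|_0$, and $c$ is surjective. If every element merely has an $R$-successor, then for every $a:\|S\|_0$ there merely exist $a'$ and an element of $R(ca,ca')$. Apply AC again and iterate.
\end{proof}

\subsection{The simplicial model}\label{sec:simplicial}

Fix $m$, and work in classical HoTT with simplicial sets belonging to $V_{m+1}$. For $j\le m$, let $\mathbf W_j$ be the Hofmann--Streicher universe of $V_j$-small families, and let $\bU_j\subseteq\mathbf W_j$ consist of the Kan fibrations. Then $\bU_j$ is a Kan complex, and its universal fibration $\widetilde{\bU}_j\to\bU_j$ is univalent \cite{kl,acks}.

A strict type of level $j$ over $X$ is a map $X\to\mathbf W_j$. It is fibrant if it factors through $\bU_j$. The type formers are given by the usual explicit formulas, with path spaces as fibrant identity types.

The requirements of Definition~\ref{def:strong} hold. Being a Kan fibration is a property that is invariant under isomorphism and passes to limits of towers of Kan fibrations. The strict $0$, $+$ and $\nat$ give Kan fibrations because horns are connected. Finally, $\mathbf W_j$ is Kan because a family on a horn can be extended by empty sets.

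The only operation not given by a formula is the eliminator $J$ for path spaces. Over the simplicial set classifying its premises at level $m$, the possible values of $J$ that satisfy the computation rule form a trivial fibration. Let $\mathbf J$ be the simplicial set of sections of this fibration, a contractible Kan complex. Simplicial sets over $\mathbf J$ have a tautological eliminator at all levels up to $m$, so no choice has to be made.

\begin{defn}
Let $\cS$ be the model whose contexts, morphisms, types and terms are the closed terms of classical HoTT denoting such data over $\mathbf J$, modulo provable equality.
\end{defn}

All these data form sets, and all the operations are definable. So $\cS$ is an ordinary, external model of the strong theory with levels at most $m$ and with the axiom constants omitted. Its fibrant fragment is a model of $\ML_m$. We write $\interp-$ for interpretation in $\cS$.

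\section{Geometric realisation}\label{sec:realisation}

Throughout this section we work inside classical HoTT.

\subsection{Groupoids and acyclic groups}

A \emph{groupoid} has a set of objects and sets of arrows. It presents a $1$-type $BG$, characterised by the fact that maps from $BG$ to a $1$-type $Y$ are functors from $G$ to the path groupoid of $Y$. A functor is faithful exactly when the induced map is $0$-truncated.

By this universal property, $B$ preserves set-indexed sums, and sends a pushout along a functor that is injective on objects to the $1$-truncation of the pushout of types. It also preserves sequential colimits, since a sequential colimit of $1$-types is a $1$-type \cite{sdr}.

We need two results from the literature.

\begin{thm}[\cite{warn}]\label{thm:warn}
The pushout of two $0$-truncated maps between $1$-types is a $1$-type, and its coprojections are $0$-truncated.
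\end{thm}

\begin{thm}[\cite{kt,bdh}]\label{thm:kt}
There is an explicitly defined endofunctor $C$ of groups, with a natural injection $G\to CG$, such that $H_i(CG;\mathbb Z)=0$ for all $i>0$.
\end{thm}

The second is a theorem of ZFC about ordinary group homology. The next lemma translates it.

\begin{lem}\label{lem:acyclic}
If $H_i(G;\mathbb Z)=0$ for all $i>0$, then the suspension $\Sigma BG$ is contractible.
\end{lem}
\begin{proof}
Regard a $G$-module $M$ as a family of abelian groups over $BG$, with base point $b_0$, and put
\[h^n(M)=\|(b:BG)\to K(M_b,n)\|_0.\]
Short exact sequences give fibre sequences of Eilenberg--Mac Lane spaces, so $h^*$ is a $\delta$-functor (cf.\ \cite{vandoorn}). Its degree zero part is the functor of invariants.

The module $M$ embeds in $M'_b=((b_0=b)\to M_{b_0})$. By Lemma~\ref{lem:choice}, $K(M'_b,n)$ is the type $(b_0=b)\to K(M_{b_0},n)$. Hence $h^n(M')=\|K(M_{b_0},n)\|_0=0$ for $n>0$. So $h^*$ is effaceable, and agrees with ordinary group cohomology. By universal coefficients, it vanishes in positive degrees on trivial modules.

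Now $\Sigma BG$ is simply connected. Suppose that it is $(k-1)$-connected, with $k\ge2$, so that its $k$-truncation is some $K(\pi,k)$. The truncation map is a class in $h^{k-1}(\pi)=0$, and it is bijective on $\pi_k$. So $\pi=0$. We conclude by induction and WP.
\end{proof}

\subsection{The construction}

Write $D^n$ for the representable semi-simplicial set of dimension $n$. A semi-simplicial set is \emph{nonsingular} if each of its simplices has distinct vertices. In that case, every map $D^n\to K$ is injective.

We define, by recursion on $n$, groupoids $P^n$ with object set $[n]=\{0,\dots,n\}$, functorial in face inclusions. Let $\tau$ be the colimit-preserving functor from semi-simplicial sets to groupoids with $\tau D^n=P^n$. The groupoid $\tau\partial D^n$ depends only on the $P^k$ with $k<n$.

Write $I[n]$ for the indiscrete groupoid on $[n]$, and put $P^0=I[0]$ and $P^1=I[1]$. For $n\ge2$, the edges $0\to i$ identify $\tau\partial D^n$ with $I[n]\times G_n$, where $G_n$ is its group of automorphisms of $0$. Put
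\[P^n=I[n]\times CG_n.\]
In all cases, $\tau\partial D^n\to P^n$ is faithful and injective on objects. By Lemma~\ref{lem:acyclic}, $\Sigma BP^n$ is contractible. The recursion takes place in set theory, so it raises no coherence problem.

\begin{defn}
For a semi-simplicial set $K$, let $r(K)$ be the pushout of the $1$-types presented by the span of groupoids
\begin{equation}\label{eq:span}
\tau K\longleftarrow\coprod_n K_n\times P^n\longrightarrow\coprod_n K_n.
\end{equation}
\end{defn}

\begin{remark}\label{rem:coherence}
The span \eqref{eq:span} is strictly functorial in $K$. Moreover, $B$ turns a commutative diagram of groupoids into a coherent diagram of types. The equations provide the homotopies, these are compatible because equality of functors is a proposition, and all higher conditions hold because the values are $1$-types.

Pushouts act on coherent diagrams of any fixed finite shape. Therefore $r$ acts on diagrams of any fixed finite shape, and on sequences and set-indexed families of them. This is all that we mean by functoriality in this section. The dimension of a simplex is an internal variable below, but the shape of a diagram never depends on it.
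\end{remark}

\begin{lem}\label{lem:aspherical}
Let $K'\subseteq K$, with $K$ nonsingular.
\begin{enumerate}
\item The functor $\tau K'\to\tau K$ is faithful.
\item If $K$ is obtained from $K'$ by attaching a set of $d$-simplices, then $B\tau$ sends the attaching square to a pushout of types.
\end{enumerate}
\end{lem}
\begin{proof}
Call an attachment of $d$-simplices to $L$ \emph{good} if each boundary functor $\tau\partial D^d\to\tau L$ is faithful. Theorem~\ref{thm:warn} then applies to the pushout of types. That pushout is already a $1$-type, so it is $B\tau$ of the result, and $\tau L$ maps to it faithfully.

We prove (1) for $\dim K\le n$ by induction on $n$, the empty case being trivial. Let $L$ be any subcomplex of $K$. For $d\le n$, the boundary of a $d$-simplex of $L$ is a subcomplex of the skeleton $L^{(d-1)}$, which has dimension less than $n$. So all the skeletal attachments of $L$ are good, and each $\tau L^{(d-1)}\to\tau L$ is faithful.

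Now $K$ is built from $K'$ by attaching $d$-simplices to $L=K'\cup K^{(d-1)}$, for $d=0,\dots,n$. Each boundary functor is a composite
\[\tau\partial D^d\to\tau L^{(d-1)}\to\tau L\]
of faithful functors. So these attachments are good too, which proves (1) in dimension $n$.

Filtered colimits preserve faithfulness, so (1) holds in general. Then every attachment with nonsingular result is good, and (2) follows.
\end{proof}

Call a functor to types \emph{cellular} if it preserves set-indexed sums, pushouts along monomorphisms, and unions of sequences.

\begin{prop}\label{prop:r}
The functor $r$ is cellular on nonsingular semi-simplicial sets, and $r(D^n)$ is contractible.
\end{prop}
\begin{proof}
After applying $B$, each corner of \eqref{eq:span} preserves sums, unions and attaching squares. For attaching squares, this is Lemma~\ref{lem:aspherical} for the first corner. For the other two, $K\mapsto K_n$ takes an attaching square to a pushout of sets along an injection, which is a pushout of types. Colimits commute, so $r$ has the same properties.

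Given a pushout of $K_0\subseteq K_1$ along $K_0\to K_2$, filter $K_1$ by its relative skeleta. Each step is an attachment of simplices, and remains one after pushing out. By cancellation of pushouts, $r$ preserves the square associated with each step. Paste these squares and pass to the union.

Finally, $r(D^n)$ is $BP^n$ with a cone attached along $BP^k\to BP^n$ for each face of dimension $k\le n$. Attaching the cone for the top face gives a contractible type. Attaching any further cone to a contractible type gives $\Sigma BP^k$, which is again contractible.
\end{proof}

Let $\cone K$ be the join of $K$ with a new last vertex.

\begin{lem}\label{lem:cone}
Let $F$ be cellular, on all semi-simplicial sets or on the nonsingular ones. If every $F(D^n)$ is contractible, then so is every $F(\cone K)$.
\end{lem}
\begin{proof}
By preservation of unions, we may use induction on $d=\dim K$, starting from $\cone\emptyset=D^0$. We obtain $\cone K$ from $\cone K^{(d-1)}$ by pushing out a sum of copies of $\cone\partial D^d\to\cone D^d=D^{d+1}$. By the induction hypothesis, $F$ sends this inclusion to a map between contractible types.
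\end{proof}

Barycentric subdivision $\sd$ preserves colimits and monomorphisms of semi-simplicial sets. Its values are nonsingular, because the vertices of a simplex of $\sd K$ are simplices of $K$ of different dimensions.

\begin{defn}
The \emph{realisation} of a simplicial set $X$ is $|X|=r(\sd uX)$, where $uX$ is the underlying semi-simplicial set of $X$.
\end{defn}

If $X\in V_j$, then $|X|$ is equivalent to a type in $\U_j$.

\begin{prop}\label{prop:basic}
\leavevmode
\begin{enumerate}
\item Realisation is cellular, and $|\Delta^n|$ is contractible.
\item The vertices of $X$ induce a bijection $\pi_0X\cong\pi_0|X|$.
\item Realisation sends weak equivalences to equivalences.
\item $|\partial\Delta^n|\simeq S^{n-1}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Cellularity follows from Proposition~\ref{prop:r}. Since $\sd D^n=\cone\sd\partial D^n$, Lemma~\ref{lem:cone} for $r$ shows that $r(\sd D^n)$ is contractible. So Lemma~\ref{lem:cone} also applies to $r\circ\sd$. Now $u\Delta^n$ is a retract of its cone: send the new vertex to $n$, and the cone on a simplex $(i_0,\dots,i_k)$ to $(i_0,\dots,i_k,n)$. Thus $|\Delta^n|$ is a retract of a contractible type.

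(2) By (1), vertices give points of $|X|$, and this defines a natural map $\pi_0X\to\pi_0|X|$. It is bijective for simplices. Both sides send sums, pushouts along monomorphisms and unions to colimits of sets, so we conclude by induction on skeleta.

(3) A horn of dimension $n$ is built from a vertex by filling horns of smaller dimension. By induction, all horns have contractible realisation. Anodyne maps are retracts of countable composites of pushouts of sums of horn inclusions, so they are sent to equivalences. Ken Brown's lemma gives the general case.

(4) For $n>0$, $\partial\Delta^n$ is the union of a horn and a face, which meet in $\partial\Delta^{n-1}$. Hence $|\partial\Delta^n|\simeq\Sigma|\partial\Delta^{n-1}|$.
\end{proof}

\subsection{Fibrations}

\begin{prop}\label{prop:pullback}
Realisation sends pullbacks of Kan fibrations to pullbacks of types.
\end{prop}
\begin{proof}
Call a Kan fibration $E\to X$ \emph{correct} if, for every vertex $x$, the map from $|E_x|$ to the fibre of $|E|\to|X|$ over $x$ is an equivalence. Every point of a realisation is merely a vertex. So a pullback square between two correct fibrations is sent to a pullback, and it suffices to show that all Kan fibrations are correct.

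A fibration over $\Delta^n$ is correct, because $E_x\to E$ is a weak equivalence and $|\Delta^n|$ is contractible. The same then holds over sums of simplices.

We use induction on the dimension of $X$. Write $X$ as the pushout of
\[X^{(n-1)}\longleftarrow\coprod\partial\Delta^n\longrightarrow\coprod\Delta^n,\]
and pull $E$ back to this square. In the resulting cube, both horizontal faces are pushouts along monomorphisms, so they are sent to pushouts. The two vertical faces adjacent to $\coprod\partial\Delta^n$ are pullback squares between correct fibrations, so they are sent to pullbacks. By descent for pushouts, so are the other two vertical faces. Every vertex of $X$ comes from $X^{(n-1)}$ or $\coprod\Delta^n$, hence $E\to X$ is correct.

For general $X$, apply descent for sequential colimits to its skeleta in the same way.
\end{proof}

\begin{cor}\label{cor:groups}
On Kan complexes, realisation preserves homotopy groups, reflects weak equivalences, and preserves set-indexed products.
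\end{cor}
\begin{proof}
Applying Proposition~\ref{prop:pullback} to the path fibration gives $|\Omega X|\simeq\Omega|X|$, naturally in the pointed Kan complex $X$. With Proposition~\ref{prop:basic}(2), we get natural isomorphisms $\pi_n(X,x)\cong\pi_n(|X|,x)$. This proves the first two claims.

By Lemma~\ref{lem:choice}(1), the map $|\prod X_i|\to\prod|X_i|$ is now bijective on $\pi_0$ and on all homotopy groups. It is an equivalence by WP.
\end{proof}

\subsection{Dependent products}

\begin{prop}\label{prop:pi}
Let $Y\to X$ be a Kan fibration.
\begin{enumerate}
\item The realisation of its Kan complex of sections is canonically equivalent to the type of sections of $|Y|\to|X|$.
\item If $X\to\Gamma$ is also a Kan fibration, then the canonical map $|\Pi_XY|\to\Pi_{|X|}|Y|$ over $|\Gamma|$ is an equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
For $K\to X$, let $S(K)$ be the Kan complex of lifts to $Y$, and let $S'(K)$ be the type of lifts of $|K|\to|X|$ to $|Y|$. Proposition~\ref{prop:pullback} gives $|K\times S(K)|\simeq|K|\times|S(K)|$. Evaluation therefore induces a map
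\[\theta_K:|S(K)|\to S'(K),\]
natural in $K$ in the sense of Remark~\ref{rem:coherence}.

Both sides turn sums into products, by Corollary~\ref{cor:groups}. Both turn pushouts along monomorphisms into pullbacks, by Proposition~\ref{prop:pullback}, since $S$ takes monomorphisms to Kan fibrations. Both invert weak equivalences over $X$.

The map $\theta_{\Delta^0}$ is an equivalence by Proposition~\ref{prop:pullback}, and hence so is $\theta_{\Delta^n}$. By induction, $\theta_K$ is an equivalence whenever $K$ is finite-dimensional, or a sum of such simplicial sets. Finally, $X$ receives a weak equivalence from the telescope of its skeleta, which is the pushout of
\[\coprod_nX^{(n)}\times\Delta^1\longleftarrow\coprod_nX^{(n)}\times\partial\Delta^1\longrightarrow\coprod_nX^{(n)}.\]
So $\theta_X$ is an equivalence, which is (1).

The map in (2) is likewise induced by evaluation. By Proposition~\ref{prop:pullback}, its fibre over a vertex of $\Gamma$ is an instance of (1).
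\end{proof}

\subsection{Universes}

\begin{lem}\label{lem:presentation}
Every type $A:\U_j$ is merely equivalent to $|X|$ for some Kan complex $X\in V_j$.
\end{lem}
\begin{proof}
A \emph{stage} is a Kan complex $X\in V_j$ with a map $f:|X|\to A$. Given a stage and a map $a:\partial\Delta^n\to X$, let $E(a)$ be the type of extensions of $f\circ|a|$ to $|\Delta^n|$.

By AC, we can merely choose a point in every component of every $E(a)$. For each chosen point, attach an $n$-simplex along $a$ and use the point to extend $f$. These simplices are indexed by a set that is equivalent to one in $\U_j$. Embed the result in a Kan complex in $V_j$ by an anodyne map, and extend $f$ again using Proposition~\ref{prop:basic}(3). This is a successor of the given stage.

By dependent choice, there merely exists a sequence of successive stages starting from $\emptyset$. Its union is a Kan complex $X\in V_j$ with a map $f:|X|\to A$.

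Consider a lifting problem of $|\partial\Delta^n|\to|\Delta^n|$ against $f$. By Propositions~\ref{prop:pi}(1) and~\ref{prop:basic}(2), its top map is merely homotopic to some $|a|$. The map $a$ factors through a stage, and the bottom map is then a point of $E(a)$. So the next stage merely provides a solution.

Hence every map from a sphere $S^{n-1}$, $n\ge0$, into a fibre of $f$ merely extends to a point. By WP, the fibres are contractible.
\end{proof}

The fibre of $|\widetilde{\bU}_j|\to|\bU_j|$ over a vertex $X$ is $|X|$. Being equivalent to a type in $\U_j$ is a proposition, so this family is classified by a map $e_j:|\bU_j|\to\U_j$.

\begin{prop}\label{prop:universe}
The map $e_j$ is an equivalence.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:presentation} and univalence, it suffices to show that
\begin{equation}\label{eq:fibre}
(y:|\bU_j|)\times(|X|\simeq e_j(y))
\end{equation}
is contractible for every Kan complex $X\in V_j$.

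Let $H\to\bU_j$ be the fibration of maps from $X$ to the fibres of $\widetilde{\bU}_j$. By Propositions~\ref{prop:pullback} and~\ref{prop:pi},
\[|H|\simeq(y:|\bU_j|)\times(|X|\to e_j(y)),\]
and a vertex $(Y,f)$ corresponds to $(Y,|f|)$. The weak equivalences form a union of components $H'\subseteq H$. Since $f$ is a weak equivalence exactly when $|f|$ is an equivalence, $|H'|$ is the type \eqref{eq:fibre}. But $H'$ is contractible by univalence of the simplicial universe.
\end{proof}

\section{Comparison of models}\label{sec:comparison}

We now return to the metatheory. Our aim is to pass from the preservation of each type former to a statement about all pure types.

\subsection{Realisation as a functor}

Let $\cH$ be the initial model of classical HoTT, and let $\gamma:\cH\to\cL$ be its $\infty$-categorical localisation at the homotopy equivalences. We use the following facts; see \cite[\S\S7.5--7.6]{cisinski}, \cite{kapulkin} and \cite[\S2]{petrowitsch}.
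\begin{itemize}
\item $\cL$ is locally cartesian closed and has pushouts. The functor $\gamma$ preserves the terminal object, pullbacks of display maps, and dependent products.
\item The components of the space of sections of $\gamma(\Gamma.A\to\Gamma)$ are the terms of $A$ up to homotopy, and its path spaces are given by identity types. In particular, a contractible type has a contractible space of sections, so internal universal properties hold in $\cL$.
\item The universes are univalent in $\cL$: the map $\Map_\cL(X,\gamma\U_j)\to(\cL/X)^{\simeq}$ is an inclusion of components.
\end{itemize}

Fix $m$. From now on, types of $\cS$ are fibrant.

\begin{prop}\label{prop:R}
There is a functor $R:\cS\to\cL$, with $RX=|X|$, such that:
\begin{enumerate}
\item $R$ preserves the terminal object, pullbacks of display maps, and dependent products;
\item $R$ inverts reflexivity maps, and preserves $0$, $+$ and $\nat$ with their constructors;
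\item for $j<m$, $R$ sends the universal family over $\interp{\U_j}$ to one equivalent to the universal family over $\gamma\U_j$.
\end{enumerate}
\end{prop}
\begin{proof}
Closed terms denoting groupoids and functors, modulo provable equality, form an ordinary category. The span \eqref{eq:span} for $K=\sd uX$ is a functor from $\cS$ to spans in this category.

After choosing representatives, $B$ is a pseudofunctor from this category to the $1$-truncated objects of $\cL$, by Remark~\ref{rem:coherence}. Those objects form a $(2,1)$-category, so a pseudofunctor is already a functor of $\infty$-categories. Composing with the pushout functor of $\cL$ gives $R$.

The terminal object $\mathbf J$ of $\cS$ has contractible realisation. The remaining properties are Propositions~\ref{prop:basic}, \ref{prop:pullback}, \ref{prop:pi} and~\ref{prop:universe}, applied to closed terms.
\end{proof}

Let $\cM=\cH\times\cS$, a model of $\ML_m$. Let $\cT$ be the $\infty$-category of triples $T=(\Gamma',\Gamma'',e)$, where $\Gamma'$ is a context of $\cH$, $\Gamma''$ is a context of $\cS$, and $e:\gamma\Gamma'\simeq R\Gamma''$. It has a terminal object and a projection $p:\cT\to\cM$. Its mapping spaces are the homotopy pullbacks
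\begin{equation}\label{eq:maps}
\Map_\cT(T,T_1)\simeq\cH(\Gamma',\Gamma_1')\times_{\Map_\cL(\gamma\Gamma',R\Gamma_1'')}\cS(\Gamma'',\Gamma_1'').
\end{equation}
In other words, the lifts to $\cT$ of a morphism of $\cM$ form a path space in $\cL$.

\begin{defn}
Let $A=(A',A'')$ be a type of $\cM$ over $pT$. A \emph{matching} for $A$ is an equivalence $\varepsilon:\gamma(\Gamma'.A')\simeq R(\Gamma''.A'')$ over $e$. It determines a morphism $T.\varepsilon\to T$ of $\cT$ lying over the display map of $A$.
\end{defn}

Since $\gamma$ and $R$ preserve pullbacks of display maps, the morphisms $T.\varepsilon\to T$ are stable under pullback.

\subsection{Representable relations}

Present $\cT$ by a small simplicial category with the same objects. Let $\cE$ be its category of simplicial presheaves, with the injective model structure, and write $y$ for the Yoneda embedding.

\begin{thm}[\cite{shulman19}]
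The cofibrations of $\cE$ are the monomorphisms, $\cE$ is right proper, and fibrations are closed under dependent products along fibrations. For every sufficiently large inaccessible $\lambda$, there is a fibrant univalent universe classifying the $\lambda$-small fibrations. It satisfies \emph{realignment}: a classification of a small fibration over a subobject extends to a classification over the whole base.
\end{thm}

Choose sufficiently large inaccessibles $\lambda_0<\dots<\lambda_m$ with universes $\cV_j$, such that $\cV_j$ is $\lambda_{j+1}$-small. We may assume that the maps $\cV_j\to\cV_{j+1}$ classifying the universal fibrations are monic. To arrange this, multiply $\cV_{j+1}$ by the partial map classifier of $\cV_j$, which is trivially fibrant.

A presheaf $P$ on $\cM$ gives a discrete object $FP=P\circ p$ of $\cE$. We apply this to contexts through the Yoneda embedding of $\cM$. The functor $F$ preserves limits, and every map between discrete objects is a fibration. For a type $A$ over $\Gamma$, write $FA$ for the fibration $F(\Gamma.A)\to F\Gamma$ and for its pullbacks, and $Z.FA$ for its total space over $Z$.

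\begin{defn}
Let $A$ be a type over $pT$. A \emph{relation} on $A$ is a fibration over $yT.FA$. It is \emph{representable} if it is weakly equivalent, over $yT.FA$, to $y(T.\varepsilon)$ for some matching $\varepsilon$.
\end{defn}

Representability is stable under pullback and invariant under equivalence. The representable relations therefore form a subobject
\[\Rel_j\subseteq(A:F\Ty_m)\times(FA\to\cV_j),\]
which is levelwise a union of components. Such an inclusion is a pullback of a map between discrete objects. So $\Rel_j\to F\Ty_m$ is a fibration. Note that $\Rel_j\subseteq\Rel_{j+1}$.

\begin{lem}\label{lem:matchings}
The fibre of $\Rel_j\to F\Ty_m$ at a type $A$ over $pT$ is equivalent to the space of matchings for $A$, via $\varepsilon\mapsto y(T.\varepsilon)$.
\end{lem}
\begin{proof}
There is only a set of objects $y(T.\varepsilon)$, so we may assume that they all have $\lambda_0$-small fibrant replacements. By univalence of $\cV_j$, the fibre is then the space of representable relations and equivalences between them. The map is surjective on components by definition.

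By the Yoneda lemma, maps $y(T.\varepsilon)\to y(T.\varepsilon')$ over $yT.FA$ are the morphisms $T.\varepsilon\to T.\varepsilon'$ over $T$ that lift the identity of $pT.A$. By \eqref{eq:maps}, these form the space of paths from $\varepsilon$ to $\varepsilon'$.
\end{proof}

\subsection{The glued model}

We define a hierarchy of CwFs $\cG$ over $\cM$.
\begin{itemize}
\item A context is a context $\Gamma$ of $\cM$ with a map $\widetilde\Gamma\to F\Gamma$ in $\cE$. Morphisms are commutative squares.
\item A type of level $j$ is a type $A\in\Ty_j(\Gamma)$ with a lift $\widetilde A:\widetilde\Gamma\to\Rel_j$ of the induced map $\widetilde\Gamma\to F\Ty_m$.
\item A term is a term $a$ of $A$ with a section of $\widetilde A$ over $Fa$.
\item Context extension is given by $\widetilde\Gamma.FA.\widetilde A\to F(\Gamma.A)$.
\end{itemize}

\begin{prop}\label{prop:glued}
$\cG$ is a model of $\ML_m$, and $\cG\to\cM$ is a morphism of models.
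\end{prop}
\begin{proof}
We use the method of universal premises \cite{kl,shulman15}. For each rule, the premises in $\cM$, taken at level $m$, form a presheaf $P$. Their lifts to level $j$ of $\cG$ are classified by an object $Z_j\to FP$ of $\cE$, built from $\Rel_j$ by dependent sums and products. If we construct the conclusion over $Z_j$, stability under substitution is automatic.

Each construction below chooses classifying maps for small fibrations, or sections of trivial fibrations. Since $Z_j\subseteq Z_{j+1}$, we can make these choices in order of increasing $j$, extending the previous ones by realignment or lifting. This ensures compatibility with the maps between levels. Eliminators need only be constructed at level $m$. From now on we omit $j$.

To check that a relation is representable, or that a fibration over $Z$ is trivial, it is enough to look at each point $yT\to Z$. There the types among the premises are given by matchings, and the terms are morphisms of $\cT$.

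\medskip\noindent\emph{Unit, $\Sigma$ and $\Pi$.}
The relation on the unit type is trivial. The relations at $c:F(\Sigma_AB)$ and $f:F(\Pi_AB)$ are
\begin{gather*}
(\tilde a:\widetilde A(\pi_1c))\times\widetilde B(\pi_1c,\tilde a)(\pi_2c),\\
(a:FA)(\tilde a:\widetilde A(a))\to\widetilde B(a,\tilde a)(f\,a).
\end{gather*}
These are the usual formulas for gluing \cite{khs}. They inherit their $\beta$- and $\eta$-laws from $\cE$.

At a point over $T$, let $\varepsilon_A$ represent $\widetilde A$, and let $\varepsilon_B$ represent $\widetilde B$ over $T.\varepsilon_A$. The unit and $\Sigma$ relations are represented by $T$ and $T.\varepsilon_A.\varepsilon_B$, up to the canonical isomorphisms of contexts.

Since $\gamma$ and $R$ preserve dependent products, there is a matching $\varepsilon_\Pi$ compatible with evaluation. By \eqref{eq:maps}, $T.\varepsilon_\Pi$ is a dependent product in $\cT$. Evaluation gives a map from $y(T.\varepsilon_\Pi)$ to the $\Pi$ relation. Over $T_1\to T$ and a term $f$, the fibre of the source is the space of lifts of $f$ to a morphism $T_1\to T.\varepsilon_\Pi$ over $T$. The fibre of the target is the space of lifts of its transpose to a morphism $T_1\times_TT.\varepsilon_A\to T.\varepsilon_A.\varepsilon_B$ over $T.\varepsilon_A$. These are equivalent by the universal property, so the relation is representable.

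\medskip\noindent\emph{Universes.}
For $j<m$, take as the relation on $\U_j$ the pullback of $\Rel_j$ to $F\Ty_j\cong F(1.\U_j)$. This is a $\lambda_{j+1}$-small fibration. By construction, terms of the resulting type are exactly the types of level $j$ in $\cG$.

Proposition~\ref{prop:R}(3) gives an object $T_j$ of $\cT$ over $1.\U_j$, with a matching for the universal family. This matching induces a map from $yT_j$ to our relation.

Consider its fibres at a type $A=(A',A'')$ of level $j$ over $pT$. In the source we have, by \eqref{eq:maps}, the paths between the two maps $\gamma\Gamma'\to\gamma\U_j$ classifying $A'$ and the realisation of $A''$. In the target we have, by Lemma~\ref{lem:matchings}, the equivalences between these two families. The map between them is an equivalence by univalence in $\cL$. So the relation is representable.

\medskip\noindent\emph{Formation of $0$, $+$ and identity types.}
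We treat identity types in based form, as families over the second endpoint. In each case, let $W\to Z$ be the fibration whose elements are a representable relation on the new type together with lifts of its constructors.

By Lemma~\ref{lem:matchings} and \eqref{eq:maps}, a fibre of $W$ is the space of matchings for the new type, together with homotopies making them commute with the constructors. The space of \emph{maps} with such homotopies is contractible, by the universal property of the initial object or the coproduct in $\cL$, or because reflexivity is an equivalence. The essentially unique such map is an equivalence by Proposition~\ref{prop:R}(2). So $W\to Z$ is a trivial fibration, and we choose a section.

Let $D\to Z$ be the total space of the chosen relation. The constructors form a map $C\to D$ over $Z$, where $C$ is the disjoint union of their domains. We need this map to be monic. It already is for $0$, where $C$ is empty, and for identity types, where $C=Z$. For sums, multiply the relation by the partial map classifier of $C$ over $Z$. This factor is a small trivial fibration, stable under pullback, into which $C$ embeds.

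\medskip\noindent\emph{Elimination of $0$, $+$ and identity types.}
Now let $Z$ classify the premises of the elimination rule, and pull $C\to D$ back to it. The model $\cM$ supplies the eliminator $t$. Let $Q\to D$ be the relation of the motive, evaluated at $t$. By the computation rule in $\cM$, the methods give a section $q$ of $Q$ over $C$. We must extend $q$ to $D$.

A \emph{weak solution} of an elimination problem is a section of the motive together with homotopies witnessing the computation rules. In any $\infty$-category, weak solutions form a finite limit of mapping spaces. So by \eqref{eq:maps}, the space of weak solutions in $\cT$ is the homotopy pullback of the sets of strict solutions in $\cH$ and $\cS$ over the space of weak solutions in $\cL$. The last space is contractible by the induction principle of HoTT. Therefore
\begin{equation}\label{eq:weak}
\text{the space of weak solutions in $\cT$ lying over $t$ is contractible.}
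\end{equation}

These spaces are the fibres of the fibration over $Z$ consisting of sections $w$ of $Q$ with a homotopy $q\sim w|_C$. That fibration is thus trivial, and we choose such a $w$ over all of $Z$.

Put $Q'=(u:Q)\times(u=w)$, using the path object over $D$. Then $Q'\to D$ is a trivial fibration, and $q$ with its homotopy is a section of it over $C$. As $C\to D$ is monic, this section extends to $D$. Its first component is the required eliminator, with strict computation rules.

\medskip\noindent\emph{Natural numbers.}
Proposition~\ref{prop:R}(2) gives an object $T_\nat$ of $\cT$ over $1.\nat$. Since $\nat$ is a set, \eqref{eq:maps} shows that $yT_\nat\to F(1.\nat)$ has empty or contractible fibres. So $yT_\nat$ is equivalent to its image $N_0$, a discrete object containing zero and closed under successor.

Call an object of $\cE$ with a point and an endomorphism an \emph{algebra}. Apply the small object argument to the free algebras on a set of generating cofibrations. This gives a map of algebras $\widetilde N\to N_0$ that is a trivial fibration, such that $\widetilde N$ lifts against every map of algebras that is a trivial fibration. The construction does not depend on the $\lambda_j$, so we may assume that $\widetilde N$ is $\lambda_0$-small. We take $\widetilde N\to F(1.\nat)$ as the relation on $\nat$. It is representable, and its algebra structure lifts the constructors.

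For elimination, form $Q\to Z\times\widetilde N$ as before. The methods give it a zero $q_0$ and a successor $q_s$ over those of $\widetilde N$. Statement \eqref{eq:weak} holds again, because $\nat$ is homotopy-initial \cite{ags}. We obtain a section $w$ of $Q$ with homotopies
\[\beta_0:q_0=w(0),\qquad\beta_s:q_s(w(n))=w(\mathsf{suc}\,n).\]

The trivial fibration $Q'=(u:Q)\times(u=w)$ has zero $(q_0,\beta_0)$ and successor
\[(u,\alpha)\mapsto(q_s(u),\ \mathsf{ap}_{q_s}(\alpha)\cdot\beta_s).\]
Pushing forward along $Z\times\widetilde N\to\widetilde N$ gives a map of algebras $\Pi_ZQ'\to\widetilde N$. It is a trivial fibration, since pullback preserves monomorphisms. So it has a section that is a map of algebras. The first component of this section is an eliminator satisfying both computation rules strictly.
\end{proof}

\begin{thm}\label{thm:comparison}
For every context $\Gamma$ of $\ML_m$ there is an equivalence $e_\Gamma:\gamma\Gamma\simeq R\interp\Gamma$, such that $e_{\Gamma.A}$ lies over $e_\Gamma$ for every type $A$ of $\ML_m$ over $\Gamma$. In particular, for every closed type $A$ of $\ML_m$, classical HoTT proves
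\[A\simeq|\interp A|.\]
\end{thm}
\begin{proof}
By Proposition~\ref{prop:glued} and initiality, the interpretation of $\ML_m$ in $\cM$ lifts to $\cG$. We construct, by induction on the length of $\Gamma$, an object $T_\Gamma=(\Gamma,\interp\Gamma,e_\Gamma)$ and a weak equivalence $yT_\Gamma\to\widetilde\Gamma$ over $F(\Gamma,\interp\Gamma)$.

For the unit context, take the terminal object of $\cT$. Given $T_\Gamma$ and a type $A$, the pullback of $\widetilde A$ along $yT_\Gamma\to\widetilde\Gamma$ is represented by some matching $\varepsilon$. Put $T_{\Gamma.A}=T_\Gamma.\varepsilon$. By right properness, $yT_{\Gamma.A}\to\widetilde\Gamma.FA.\widetilde A$ is a weak equivalence.
\end{proof}

\section{Conservativity}\label{sec:conservativity}

\begin{thm}\label{thm:conservativity}
Let $A$ be a type of classical HoTT in a context $\Gamma$. If $A$ is inhabited in strong two-level type theory, then it is inhabited in classical HoTT.
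\end{thm}
\begin{proof}
The context, the type and its inhabitant involve only finitely many levels and axioms. The axioms have no computation rules, so we can replace their constants by the variables of a pure context $\Theta$. For some $m$, then, $A$ is a type of $\ML_m$ over $\Theta.\Gamma$, and it is inhabited in the strong theory with levels at most $m$ and no axiom constants.

That theory is modelled by $\cS$. So $\interp{\Theta.\Gamma.A}\to\interp{\Theta.\Gamma}$ has a section. Applying $R$ and Theorem~\ref{thm:comparison}, we get a section of $\gamma(\Theta.\Gamma.A\to\Theta.\Gamma)$ in $\cL$. It is represented by a term of $A$ in classical HoTT. Substitute the axiom constants back for the variables of $\Theta$.
\end{proof}

The conclusion gives an actual term of $A$, even though the classical axioms assert only mere existence. The proof applies unchanged to any further rules that $\cS$ validates.

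For mere inhabitation we can characterise the theorems of classical HoTT exactly. Let $\mathrm{ZFC}^+$ be ZFC with constants $V_0\in V_1\in\cdots$ for Grothendieck universes containing $\omega$. The construction of Section~\ref{sec:simplicial} makes sense in this theory.

\begin{cor}\label{cor:complete}
Let $A$ be a closed pure type. Then $\|A\|$ is inhabited in classical HoTT if and only if $\mathrm{ZFC}^+$ proves that $\interp A$ is non-empty.
\end{cor}
\begin{proof}
A proof in $\mathrm{ZFC}^+$ mentions finitely many constants, so it can be carried out in some $V_k$ inside classical HoTT. It shows that $\interp A$ merely has a vertex. By Theorem~\ref{thm:comparison}, $A$ merely has an element.

The converse is soundness of the simplicial model. For univalence and function extensionality, see \cite{kl}. The other axioms express standard facts about Kan complexes: the existence of homotopy pushouts, non-emptiness of products of non-empty complexes, and Whitehead's theorem.
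\end{proof}

We turn to semi-simplicial types. For each numeral $k$, HoTT has an explicit type $S_k:\U_1$ of Reedy fibrant semi-simplicial types with simplices of dimension less than $k$. It comes with an explicit family $M_k:S_k\to\U_0$ of matching objects, and
\[S_0=1,\qquad S_{k+1}=(X:S_k)\times(M_k(X)\to\U_0).\]
For example, $M_1(X_0)=X_0\times X_0$, and $M_2(X_0,X_1)$ is the type of boundaries of triangles. The problem is to obtain all of these from a single term.

\begin{cor}\label{cor:sst}
Classical HoTT has closed terms
\[S:\nat\to\U_1,\qquad M:(n:\nat)\to S(n)\to\U_0,\]
with equivalences $S(0)\simeq1$ and, for a variable $n:\nat$,
\[S(n+1)\simeq(X:S(n))\times(M(n,X)\to\U_0).\]
For every numeral $k$, these data are provably equal, in dimensions up to $k$, to the explicit ones above.
\end{cor}
\begin{proof}
Let $A$ be the pure type of all such $S$, $M$ and equivalences. Let $B_k$ be the pure family over $A$ expressing agreement with the explicit data in dimensions up to $k$.

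The construction of \cite[\S4.4.6]{cap} defines these data by recursion on the strict natural numbers. In the strong theory it therefore gives a term $t:A$. For each numeral $k$, the type $B_k[t]$ is inhabited. Indeed, by induction on $k$, the explicit matching object and the one in $t$ are both strictly isomorphic to the same limit. The levels and axioms used in these arguments do not depend on $k$, so we can fix a single $m$ and $\Theta$ as in the proof of Theorem~\ref{thm:conservativity}.

Then $\interp t$ is a section of $\interp{\Theta.A}\to\interp\Theta$ that lifts to $\interp{\Theta.A.B_k}$ for every $k$. Applying $R$ and Theorem~\ref{thm:comparison} gives a section of $\gamma(\Theta.A\to\Theta)$ that lifts to every $\gamma(\Theta.A.B_k)$. Let $t^*$ be a term representing it. Each $B_k[t^*]$ is then inhabited, and we substitute the axioms for $\Theta$.
\end{proof}

The limit of the tower of projections $S(n+1)\to S(n)$ is a type of semi-simplicial types with simplices of all dimensions.

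\section{Further work}\label{sec:further}

The natural remaining question is whether Theorem~\ref{thm:conservativity} and Corollary~\ref{cor:sst} hold without AC and WP. We have neither a proof nor a counterexample.

Our results do constrain a negative answer. Any type witnessing a failure of conservativity is already inhabited in HoTT with pushouts, AC and WP. Likewise, an argument that semi-simplicial types are undefinable has to break down once these axioms are added.

A positive answer needs a different method. Both axioms hold in the simplicial model, so both are necessary for Corollary~\ref{cor:complete}. Without them, a type need not be the realisation of a simplicial set, and one would have to find another way of presenting arbitrary types with a bounded amount of coherence.

Finally, we have treated pushouts as axioms. Allowing higher inductive types with definitional computation rules would require adding them to $\cS$ and to Proposition~\ref{prop:glued}.

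\end{document}
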